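\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the validity of Whitham's approximation
for a Klein-Gordon-Boussinesq model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of D\"ull, Sanei Kashani and Schneider
on the long wave Whitham approximation of the Klein-Gordon-Boussinesq system.
One energy estimate in physical space replaces both the infinite series of
normal form transformations and the improved approximation of the original
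proof. No smallness is needed: the argument covers the whole range of
amplitudes in which the limit equation is strictly hyperbolic.
\end{abstract}

\section{Introduction}

Long waves of amplitude $\mathcal{O}(1)$ in a dispersive system are expected
to obey dispersionless conservation laws, which in this context are named
after Whitham \cite{Wh65}. This is harder to prove when the long waves
interact with modes that oscillate rapidly in time. A model for such an
interaction is the Klein-Gordon-Boussinesq (KGB) system
\begin{align}
\partial_t^2u&=\partial_x^2u+\partial_t^2\partial_x^2u
   +\partial_x^2\big((u+v)^2\big),\label{kgb1}\\
\partial_t^2v&=\partial_x^2v-2v-(u+v)^2,\label{kgb2}
\end{align}
where $x,t,u(x,t),v(x,t)\in\R$. Its linearization at zero has the frequencies
$\pm\omega_1$ and $\pm\omega_2$, given by
\begin{equation}\label{omega}
\omega_1(k)=\frac{|k|}{\sqrt{1+k^2}},\qquad \omega_2(k)=\sqrt{k^2+2}.
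\end{equation}
The long waves belong to $\omega_1$, and the fast oscillations to $\omega_2$.

For $0<\eps\ll1$ we put $X=\eps x$, $T=\eps t$ and look for solutions close to
\begin{equation}\label{ansatz}
\psi_u(x,t)=U(X,T),\qquad \psi_v(x,t)=V(X,T).
\end{equation}
At leading order, \eqref{kgb2} reduces to $2V+(U+V)^2=0$. The branch of
solutions through the origin is
\begin{equation}\label{H}
V=H(U)=\sqrt{1+2U}-1-U,\qquad U>-1/2 .
\end{equation}
The leading order of \eqref{kgb1} is then Whitham's equation
\begin{equation}\label{whitham}
\partial_T^2U=\partial_X^2\big(U+(U+H(U))^2\big)
=\partial_X^2\big(U-2H(U)\big).
\end{equation}
Since $1-2H'(U)=3-2/\sqrt{1+2U}$, it is strictly hyperbolic precisely where
$U>-5/18$.

D\"ull, Sanei Kashani and Schneider \cite{DSS16} justified this approximation
for small $U$. We prove their result in the following stronger form.

\begin{theorem}\label{main}
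Fix an integer $s\ge1$ and numbers $T_0>0$, $C_1>0$ and $c_0\in[0,5/18)$.
There are $\eps_0>0$ and $C_2>0$, depending only on $s,T_0,C_1,c_0$, with the
following property. Suppose that $U\in C([0,T_0],H^{s+4})$ solves
\eqref{whitham} and satisfies
\[
\sup_{T\in[0,T_0]}\|U(\cdot,T)\|_{H^{s+4}}\le C_1,\qquad U\ge-c_0,
\]
and put $V=H(U)$. Then for every $\eps\in(0,\eps_0)$ the system
\eqref{kgb1}-\eqref{kgb2} has a solution
\[
(u,v)\in C([0,T_0/\eps],H^s\times H^{s+1})\cap C^1([0,T_0/\eps],H^s\times H^s)
\]
with
\begin{equation}\label{estimate}
\sup_{t\in[0,T_0/\eps]}
\|(u,v)(\cdot,t)-(U,V)(\eps\,\cdot,\eps t)\|_{H^s\times H^s}\le C_2\eps^{3/2}.
\end{equation}
In particular,
\begin{equation}\label{supestimate}
\sup_{t\in[0,T_0/\eps]}\ \sup_{x\in\R}
|(u,v)(x,t)-(U,V)(\eps x,\eps t)|\le C_2\eps^{3/2}.
\end{equation}
\end{theorem}

\begin{remark}
For $C_1=c_0=1/4$ the condition $U\ge -c_0$ is automatic, because
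$\|U\|_{L^\infty}\le\|U\|_{H^1}$. With this choice, the case $s=1$ is
\cite[Theorem 1.1]{DSS16}, and the case of general $s$ is
\cite[Remark 1.2]{DSS16}.
\end{remark}

We now explain why no normal form transformation is needed. Write
$(u,v)=(\psi_u,\psi_v)+\eps^{3/2}(R_u,R_v)$, and set $\Psi=\psi_u+\psi_v$ and
$Z=R_u+R_v$. The error $(R_u,R_v)$ must stay bounded up to the time
$T_0/\eps$, but its equations contain the coupling term $2\Psi Z$, which is of
order one. In \cite{DSS16} this term is split into a resonant and a
non-resonant part. Each removal of a non-resonant part creates new terms of
order one, and this leads to an infinite iteration. We keep the term in one
piece and use three observations.
\begin{itemize}
\item[(i)] The same term $2\Psi Z$ occurs in both equations. In the energy
balance its two contributions add up to
\[
-4\int\Psi Z\,\partial_tZ\,dx
=-\frac{d}{dt}\,2\int\Psi Z^2\,dx+2\int(\partial_t\Psi)Z^2\,dx .
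\]
The first term on the right goes into the energy. The second is harmless,
since $\partial_t\Psi=\mathcal{O}(\eps)$.
\item[(ii)] The residual of \eqref{ansatz} also produces a forcing of order
one. It varies slowly in time, so it goes into the energy in the same way.
Hence the ansatz does not have to be improved.
\item[(iii)] Since $\partial_x\Psi=\mathcal{O}(\eps)$, the same energy works
for the spatial derivatives of the error.
\end{itemize}
Section \ref{sec2} estimates the residual, Section \ref{sec3} sets up the
equations for the error, and Section \ref{sec4} contains the energy estimate.
No result of \cite{DSS16} is used.

The next remarks describe the earlier work on which the proof draws.

\begin{remark}
Behind (i) lies the conserved Hamiltonian
\[
\int\frac12\Big((\partial_x^{-1}\partial_tu)^2+(\partial_tu)^2+u^2
+(\partial_tv)^2+(\partial_xv)^2+2v^2\Big)+\frac13(u+v)^3\,dx ,
\]
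which is recorded, for a family of KGB systems, by Dur\'an, Esfahani and Muslu
\cite[Section 2]{DEM24}. The possibility that a Hamiltonian structure could
replace the iteration was already raised in \cite[Remark 1.10]{DSS16}, but
not pursued there. Measuring an error by the second variation of an energy at
the approximation is the idea of the relative energy method, see \cite{Da79}
and, for Hamiltonian flows, \cite{GLT17}.
\end{remark}

\begin{remark}
The closest earlier argument is due to Bauer, D\"ull and Schneider
\cite{BDS19}. They justify the Whitham approximation of small solutions of a
scalar Boussinesq equation, with constant or periodic coefficients, by an
energy in physical space. Observation (i) is the analogue for
\eqref{kgb1}-\eqref{kgb2} of the computation in \cite[Section 2]{BDS19}, and
we conclude with the same standard Gronwall argument, cf.\ \cite{KSM92}. Two
points are different for the KGB system. The residual of \eqref{kgb2} is too
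large, by one power of $\eps$, to be estimated directly as it is there. Also,
the Hamiltonian does not control $\partial_xu$, and so gives no pointwise
bound for the error. These two points are settled by (ii) and (iii).
\end{remark}

\begin{remark}
Integration by parts in time against a slowly varying factor is a familiar
device. It is applied to the resonant terms in \cite{CS11} and in
\cite[Section 4]{DSS16}. For the NLS approximation, a normal form
transformation has been replaced by a modified energy in \cite{CW17}, for
example. We do not know of an earlier proof of the Whitham approximation for
the KGB system which avoids normal form transformations.
\end{remark}

\noindent\textbf{Notation.} All functions are real-valued, and integrals are
taken over $\R$ unless limits are shown. We use
\[
\langle f,g\rangle=\sum_{j=0}^s\int\partial_x^jf\,\partial_x^jg\,dx,\qquad
\|f\|=\|f\|_{H^s}=\langle f,f\rangle^{1/2},
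\]
together with $\|f\|_{L^\infty}\le\|f\|_{H^1}$ and $\|fg\|\le C\|f\|\|g\|$.
The Fourier multipliers with the symbols \eqref{omega} are again called
$\omega_1$ and $\omega_2$. Thus $\omega_1$ is symmetric with respect to
$\langle\cdot,\cdot\rangle$, and
\[
\omega_1^2=-(1-\partial_x^2)^{-1}\partial_x^2,\qquad
\|\omega_1f\|\le\|f\|,\qquad
\|\omega_2f\|^2=\|\partial_xf\|^2+2\|f\|^2 .
\]
From now on $U$ and $V$ are as in Theorem \ref{main}, and $0<\eps\le1$.
Constants depend only on $s,T_0,C_1,c_0$.

\section{Estimates for the residual}\label{sec2}

We insert \eqref{ansatz} into \eqref{kgb1}-\eqref{kgb2} and subtract the left
hand sides from the right hand sides. By \eqref{H} and \eqref{whitham}, all
that remains is
\[
\mathrm{Res}_u=\partial_t^2\partial_x^2\psi_u=\eps^{3/2}\partial_x^2F_u,
\qquad
\mathrm{Res}_v=(\partial_x^2-\partial_t^2)\psi_v=-\eps^{3/2}F_v,
\]
where
\begin{equation}\label{F}
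F_u(x,t)=\eps^{1/2}(\partial_T^2U)(\eps x,\eps t),\qquad
F_v(x,t)=\eps^{1/2}(\partial_T^2V-\partial_X^2V)(\eps x,\eps t).
\end{equation}

\begin{lemma}\label{lemres}
The functions $F_u$, $F_v$ and $\Psi=\psi_u+\psi_v$ belong to
$C^1([0,T_0/\eps],H^s)$. There are constants $C_F$ and $C$ such that, for all
$t\in[0,T_0/\eps]$, we have $\|F_u\|+\|F_v\|\le C_F$ and
\begin{equation}\label{slow}
\|\partial_tF_u\|+\|\partial_tF_v\|+\|\partial_t\Psi\|_{L^\infty}
+\sum_{j=1}^s\|\partial_x^j\Psi\|_{L^\infty}\le C\eps .
\end{equation}
\end{lemma}

\begin{proof}
The function $H$ is smooth on $(-1/2,\infty)$, $H(0)=0$, and
$-c_0\le U\le C_1$. Since $H^r$ is an algebra for $r\ge1$, the chain rule
shows that $V=H(U)$ inherits each of the following bounds from $U$.

By assumption, $U$ is bounded in $C([0,T_0],H^{s+4})$. Equation
\eqref{whitham}, that is $\partial_T^2U=\partial_X^2(U-2V)$, then bounds
$\partial_T^2U$ in $C([0,T_0],H^{s+2})$. Taylor's formula with step
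$\pm T_0/2$ gives
\[
\sup_T\|\partial_TU\|_{H^{s+2}}\le\frac{4}{T_0}\sup_T\|U\|_{H^{s+2}}
+\frac{T_0}{4}\sup_T\|\partial_T^2U\|_{H^{s+2}}\le C .
\]
So $U$ and $V$ are bounded in $C^2([0,T_0],H^{s+2})$. Differentiating the
equation once in $T$, we see that they are also bounded in
$C^3([0,T_0],H^s)$.

The assertions now follow from \eqref{ansatz} and \eqref{F}, because each
derivative in $x$ or $t$ yields a factor $\eps$, and
$\|\eps^{1/2}f(\eps\,\cdot)\|\le\|f\|$ for $f\in H^s$.
\end{proof}

\section{The equations for the error}\label{sec3}

Let $(u,v)=(\psi_u,\psi_v)+\eps^{3/2}(R_u,R_v)$. Then
$(u+v)^2=\Psi^2+\eps^{3/2}N$, where
\[
N=2\Psi Z+\eps^{3/2}Z^2,\qquad Z=R_u+R_v .
\]
After $(1-\partial_x^2)^{-1}$ is applied to \eqref{kgb1}, the KGB system
becomes
\begin{equation}\label{second}
\partial_t^2R_u=-\omega_1^2(R_u+N+F_u),\qquad
\partial_t^2R_v=-\omega_2^2R_v-(N+F_v).
\end{equation}
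We obtain solutions of \eqref{second} from the first order system
\begin{equation}\label{first}
\begin{aligned}
\partial_tR_u&=\omega_1W_u,\qquad&
\partial_tW_u&=-\omega_1R_u-\omega_1(N+F_u),\\
\partial_tR_v&=W_v,&
\partial_tW_v&=-\omega_2^2R_v-(N+F_v).
\end{aligned}
\end{equation}
Its unknown $Y=(R_u,W_u,R_v,W_v)$ lies in the Hilbert space
$\cX=H^s\times H^s\times H^{s+1}\times H^s$, with the norm given by
\[
\|Y\|_\cX^2=\|R_u\|^2+\|W_u\|^2+\|\omega_2R_v\|^2+\|W_v\|^2 .
\]
The two equations on the left of \eqref{first} imply
\begin{equation}\label{Z}
\|Z\|+\|\partial_tZ\|\le\|R_u\|+\|R_v\|+\|W_u\|+\|W_v\|\le2\|Y\|_\cX .
\end{equation}

\begin{lemma}\label{lemloc}
For each $Y(0)\in\cX$, the system \eqref{first} has a unique solution
$Y\in C(I,\cX)$ on a maximal interval $I\subset[0,T_0/\eps]$ containing $0$.
If $Y$ is bounded on $I$, then $I=[0,T_0/\eps]$. Moreover,
$R_u,R_v\in C^1(I,H^s)$, $\|Y\|_\cX^2\in C^1(I)$, and
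\begin{equation}\label{balance}
\frac{d}{dt}\|Y\|_\cX^2=-2\langle N,\partial_tZ\rangle
-2\langle F_u,\partial_tR_u\rangle-2\langle F_v,\partial_tR_v\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Write \eqref{first} as $\partial_tY=\Lambda Y+G(t,Y)$, with
\[
G=-\big(0,\ \omega_1(N+F_u),\ 0,\ N+F_v\big).
\]
For each wave number, $e^{t\Lambda}$ rotates the Fourier transforms of
$(R_u,W_u)$ and of $(\omega_2R_v,W_v)$. It is therefore a strongly continuous
group of isometries of $\cX$. Since $H^s$ is an algebra, $G$ is a continuous
map into $\cX$ which is Lipschitz in $Y$ on bounded sets, uniformly in $t$.
The Picard-Lindel\"of theorem, applied to the equivalent equation
\[
\partial_t\widetilde Y=e^{-t\Lambda}G(t,e^{t\Lambda}\widetilde Y)
\qquad\text{for}\qquad \widetilde Y=e^{-t\Lambda}Y,
\]
gives a unique maximal solution $\widetilde Y\in C^1(I,\cX)$ and the
continuation criterion. The equation for $W_v$ in \eqref{first} holds in
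$H^{s-1}$ and the other three hold in $H^s$, so $R_u,R_v\in C^1(I,H^s)$.
Finally, $\|Y\|_\cX=\|\widetilde Y\|_\cX$, and hence
\[
\frac{d}{dt}\|Y\|_\cX^2=2(G,Y)_\cX
=-2\langle N+F_u,\omega_1W_u\rangle-2\langle N+F_v,W_v\rangle .
\]
This is \eqref{balance}, because $\omega_1W_u=\partial_tR_u$ and
$W_v=\partial_tR_v$.
\end{proof}

\section{The energy estimate}\label{sec4}

Put $\delta=3\sqrt{1-2c_0}-2$, which lies in $(0,1]$ since $0\le c_0<5/18$,
and put $K=1+2C_F^2/\delta$. For the solution from Lemma \ref{lemloc} we
define
\begin{equation}\label{energy}
\cE=K+\|Y\|_\cX^2+2\sum_{j=0}^s\int\Psi\,(\partial_x^jZ)^2\,dx
+2\langle F_u,R_u\rangle+2\langle F_v,R_v\rangle .
\end{equation}

\begin{lemma}\label{lemenergy}
There is a constant $C_3>0$ such that, on $I$,
\begin{align}
\cE&\ge1+\frac{\delta}{2}\|Y\|_\cX^2,\label{lower}\\
\frac{d}{dt}\cE&\le C_3\,\eps\,\cE\,\big(1+\sqrt{\eps\cE}\big).\label{growth}
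\end{align}
\end{lemma}

\begin{proof}
By \eqref{H} we have $\Psi=\sqrt{1+2\psi_u}-1\ge-(1-\delta)/3$. We apply the
inequality $2(a+b)^2\le3(a^2+2b^2)$ with $a=\partial_x^jR_u$ and
$b=\partial_x^jR_v$, and find
\[
2\sum_{j=0}^s\int\Psi\,(\partial_x^jZ)^2\,dx
\ge-(1-\delta)\big(\|R_u\|^2+2\|R_v\|^2\big)\ge-(1-\delta)\|Y\|_\cX^2 .
\]
The sum of the last two terms of \eqref{energy} has modulus at most
\[
2C_F\|Y\|_\cX\le\frac\delta2\|Y\|_\cX^2+K-1 .
\]
This proves \eqref{lower}.

Next we differentiate \eqref{energy} and insert \eqref{balance}. The terms
$\langle F_u,\partial_tR_u\rangle$ and $\langle F_v,\partial_tR_v\rangle$
cancel. Since $N=2\Psi Z+\eps^{3/2}Z^2$, we are left with
\begin{align*}
\frac{d}{dt}\cE
={}&2\sum_{j=0}^s\int(\partial_t\Psi)(\partial_x^jZ)^2\,dx
-4\sum_{j=0}^s\int\big(\partial_x^j(\Psi Z)-\Psi\,\partial_x^jZ\big)\,
\partial_x^j\partial_tZ\,dx\\
&+2\langle\partial_tF_u,R_u\rangle+2\langle\partial_tF_v,R_v\rangle
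-2\eps^{3/2}\langle Z^2,\partial_tZ\rangle .
\end{align*}
By Leibniz' rule and \eqref{slow}, for $0\le j\le s$,
\[
\|\partial_x^j(\Psi Z)-\Psi\,\partial_x^jZ\|_{L^2}
\le\sum_{i=1}^j\binom ji\|\partial_x^i\Psi\|_{L^\infty}
\|\partial_x^{j-i}Z\|_{L^2}\le C\eps\|Z\| .
\]
Using \eqref{slow}, \eqref{Z} and $\|Z^2\|\le C\|Z\|^2$, we arrive at
\[
\frac{d}{dt}\cE\le
C\eps\big(\|Y\|_\cX^2+\|Y\|_\cX+\eps^{1/2}\|Y\|_\cX^3\big).
\]
Together with \eqref{lower}, this gives \eqref{growth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We choose $Y(0)=0$, so that $\cE(0)=K$, and set
\[
M=Ke^{2C_3T_0},\qquad \eps_0=1/M .
\]
Let $\eps\in(0,\eps_0)$. On every interval $[0,t]\subset I$ on which
$\cE\le1/\eps$, the inequality \eqref{growth} gives
$\frac{d}{dt}\cE\le2C_3\eps\cE$, and therefore
\[
\cE(t)\le Ke^{2C_3\eps t}\le M<1/\eps .
\]
By continuity, $\cE$ never reaches $1/\eps$, and so $\cE\le M$ on $I$. Now
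\eqref{lower} yields $\|Y\|_\cX^2\le2M/\delta$, and Lemma \ref{lemloc} shows
that $I=[0,T_0/\eps]$. Thus $(u,v)=(\psi_u,\psi_v)+\eps^{3/2}(R_u,R_v)$ is a
solution of the KGB system in the stated class. By \eqref{Z}, it satisfies
\eqref{estimate} with $C_2=2\sqrt{2M/\delta}$. The bound \eqref{supestimate}
follows from $\|f\|_{L^\infty}\le\|f\|$.
\end{proof}

\section{Discussion}

The solution constructed above has the same initial values and initial
velocities as the approximation. The proof also allows the initial data to be
perturbed, and so it yields the error estimates of
\cite[Theorem 5.1 and Remark 5.2]{DSS16} as well.

\begin{corollary}
Let $U$ be as in Theorem \ref{main}, let $\Phi_1=U(\cdot,0)$ and
$\Phi_2=\partial_TU(\cdot,0)$, and fix $C_0\ge0$. Consider initial data with
$(u,\partial_tu)(x,0)=(\Phi_1,\eps\Phi_2)(\eps x)$ and
\[
\|v(\cdot,0)-H(\Phi_1)(\eps\,\cdot)\|_{H^{s+1}}
+\|\partial_tv(\cdot,0)-\eps(H'(\Phi_1)\Phi_2)(\eps\,\cdot)\|_{H^s}
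\le C_0\eps^{3/2}.
\]
There are $\eps_0$ and $C_2$, now depending also on $C_0$, such that for
$\eps\in(0,\eps_0)$ these data determine a unique solution in the class of
Theorem \ref{main}, and this solution satisfies \eqref{estimate}.
\end{corollary}

\begin{proof}
We start from $Y(0)=(0,0,R_v(0),\partial_tR_v(0))$, whose norm is at most
$2C_0$. Since $\Psi$ is bounded, $\cE(0)$ is bounded independently of $\eps$.
The proof of Theorem \ref{main} applies with this bound in place of $K$ in the
definition of $M$. Conversely, any solution with these data gives a solution
of \eqref{first}, with $W_v=\partial_tR_v$ and
$W_u=-\int_0^t\omega_1(R_u+N+F_u)\,d\tau$. So uniqueness follows from Lemma
\ref{lemloc}.
\end{proof}

\begin{remark}
The threshold $-5/18$ has the same meaning for the energy as for the limit
equation. The quadratic form $a^2+2b^2+2\Psi(a+b)^2$ has the determinant
$2(1+3\Psi)$, and the squared characteristic speed of \eqref{whitham} is
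$(1+3\Psi)/(1+\Psi)$. Hence the form is positive definite exactly where
Whitham's equation is strictly hyperbolic.
\end{remark}

\begin{remark}
The cancellation in Lemma \ref{lemenergy} requires that the nonlinear terms of
\eqref{kgb1} and \eqref{kgb2} come from one potential, here $(u+v)^3/3$. We
make no claim for couplings without this property. The normal form strategy of
\cite{DSS16} is designed not to depend on it.
\end{remark}

\end{document}
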